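\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dinf}{\mathbf{d}_\infty}

\begin{document}

\title[A short proof of well-posedness]
{Path-dependent Hamilton-Jacobi equations in infinite dimensions:
a short proof of well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bayraktar and Keller on existence,
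uniqueness, and stability of minimax solutions of path-dependent
Hamilton-Jacobi equations with a monotone, coercive operator on Hilbert space.
Comparison follows from a single estimate at the terminal time, based on the
logarithm of a running maximum. Existence follows from an explicit backward
recursion, by the same passage to the limit that gives stability.
No path derivatives, viscosity solutions, or Perron construction are used.
The argument works under a weaker hypothesis on the Hamiltonian, and it yields
a solution that is continuous on the whole path space.
\end{abstract}

\maketitle
\pagestyle{plain}
\tableofcontents

\section{Introduction}

Consider a Gelfand triple $V\subseteq H\subseteq V^\ast$ whose first embedding
is compact, and monotone, coercive operators $A(t,\cdot):V\to V^\ast$.
This paper is concerned with the terminal-value problem
\begin{equation}\label{E:TVP}\tag{TVP}
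\begin{split}
&\partial_t u(t,x)-\langle A(t,x(t)),\partial_x u(t,x)\rangle
+F(t,x,\partial_x u(t,x))=0,\quad t<T,\\
&u(T,x)=h(x),
\end{split}
\end{equation}
where $x$ is a path in $\cC:=C([0,T],H)$. Bellman and Isaacs equations for
parabolic equations with delay have this form. The main result of Bayraktar
and Keller \cite{BK} is that \eqref{E:TVP} is well posed in the class of minimax
solutions. These are defined by a relation along trajectories of
$x'+A(t,x)=f$, in which neither $\partial_t u$ nor $\partial_x u$ appears.

Our objective is to prove this result by working with that relation alone.
Beyond elementary analysis, we use three textbook facts about evolution
equations, which are also used in \cite{BK} and are stated in
Proposition~\ref{P:known}. Everything else is proved here.

\subsection{Related research}
Minimax solutions are due to Subbotin \cite{Subbotin}, and Lukoyanov
\cite{Lukoyanov} developed them for path-dependent equations in finite
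dimensions; see the survey \cite{GL}. In that theory, comparison is proved by
following pairs of trajectories with the help of a Lyapunov function. For
Hamiltonians that are Lipschitz in the path for the supremum norm, this was
done by Gomoyunov, Lukoyanov, and Plaksin \cite{GLP}, and recently, with
measurable time dependence, by Gomoyunov \cite{Gomoyunov}.

The proof in \cite{BK} has five steps. It rests on a calculus of path
derivatives, on viscosity subsolutions of a doubled equation, and on Perron's
method. It also needs Schauder's theorem and the connectedness of the sets of
trajectories. Bandini and Keller \cite{BandiniKeller} developed this approach
further. The work closest to ours is that of Bayraktar, Gomoyunov, and Keller
\cite{BGK}. They keep the five steps, weaken the hypothesis on $F$ by means of
a penalty functional of Zhou \cite{Zhou}, for which they establish a chain
rule, and obtain a solution on $[0,T]\times\cC$ whose restrictions to the
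compact sets of trajectories are continuous.

Several of our tools are borrowed. Building trajectories step by step along a
partition is the method of Krasovski\u\i\ and Subbotin \cite{KS}, and our
comparison proof belongs to the Lyapunov tradition just described. The identity
in Lemma~\ref{L:log} is of Az\'ema-Yor type \cite{AY}; it is a continuous-time
counterpart of the pathwise form of Doob's $L\log L$ inequality in
\cite{ABPST}. Logarithmic penalties are familiar from uniqueness proofs for
ordinary differential equations, e.g., \cite{CDL}. Our recursion is a version
of Krasovski\u\i's unification of differential games \cite{Krasovskii}, in which
one player chooses a gradient; see \cite{UUL} for related approximations of
stable bridges. Its convergence is proved by the method of half-relaxed limits
of Barles and Perthame \cite{BP} and Barles and Souganidis \cite{BS}.
What appears to be new is the use of the feedback \eqref{E:Zintro} below for
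comparison, and the reduction of the whole theorem to it and to one limit
lemma.

\subsection{Our approach and the main difficulties}
Write $\abs{w}_t:=\max_{s\le t}\abs{w(s)}$. For two trajectories with
difference $w=x-y$, the hypothesis on $F$ bounds $F(t,x,z)-F(t,y,z)$ at
$z=w(t)/\eps$ by a modulus of $\abs{w}_t^2/\eps+\abs{w}_t$. The first
difficulty is to make $\abs{w}_t^2/\eps$ small. In \cite{BK,BGK}, $\eps$ is a
constant and the corresponding term is shown to be small at the maximum point of
a penalized function. We let $\eps$ depend on the path, and take
\begin{equation}\label{E:Zintro}
z=\frac{\eta\,w(t)}{\delta+\abs{w}_t^2}.
\end{equation}
Then $\abs{w}_t^2/\eps\le\eta$ for every path. The monotonicity of $A$ turns
this choice into a penalty $\frac{\eta}{2}\log(1+\abs{w}_T^2/\delta)$, which
keeps the two trajectories uniformly close as $\delta\downarrow0$. No
regularity of the sub- and supersolution is needed.

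The second difficulty is to construct a function that is both a subsolution and
a supersolution. For a single time step, this is an inequality of the form
$\sup\inf\le\inf\sup$, which follows from the Lipschitz continuity of $F$ in the
gradient. The discrete solutions obtained in this way can be passed to the limit
together with the data, so existence and stability have a common proof.

\subsection{Main result and methodology}
The hypotheses and notions in the next statement are given in
Sections~\ref{S:setting} and~\ref{S:HJ}. Examples of $L_0$-invariant sets are
$\cC$ itself and the path spaces $\Omega$ and $\Omega^L$, $L\ge L_0$,
of \cite{BK}.

\begin{theorem}\label{T:main}
Assume $\mathbf{H}(A)$, $\mathbf{H}(h)$, and $\mathbf{H}(F)$, and let
$D\subseteq\cC$ be $L_0$-invariant. Then the following holds for
\eqref{E:TVP} on $[0,T]\times D$.

{\rm(i)} Every minimax subsolution lies below every minimax supersolution.

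{\rm(ii)} There is exactly one minimax solution, and it is an $L_0$-solution.

{\rm(iii)} If data $(F_n,h_n)$ satisfy the same hypotheses with the same $L_0$
and converge to $(F,h)$ uniformly on compact sets, then so do the corresponding
minimax solutions.
\end{theorem}

The three parts are contained in Theorems~\ref{T:comparison},
\ref{T:existence}, and~\ref{T:stability}. These are somewhat more general, and
they include Theorems~1.2, 4.4, 4.5, 5.7, 5.8, and~6.1 of \cite{BK} as well as
Theorem~3.1 of \cite{BGK}; see Remarks~\ref{R:existence}
and~\ref{R:stability}. The proof runs as follows.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{%
(a) (Comparison). Follow a sub- and a supersolution up to time $T$ with the
gradient \eqref{E:Zintro}.

(b) (Limits). Half-relaxed limits of discrete semisolutions are semisolutions.

(c) (Existence and stability). Apply (b) and then (a), either to a
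$\sup\inf$ recursion or to the solutions of the perturbed problems.}}
\medskip

\subsection{Organization of the rest of the paper}
Section~\ref{S:setting} introduces the trajectory spaces, and Section~\ref{S:HJ}
the hypotheses on the data and the notion of solution. Comparison, existence,
and stability are proved in Sections~\ref{S:comparison}, \ref{S:existence},
and~\ref{S:stability}. Appendix~\ref{S:appendix} contains the proof of the
compactness property of trajectories.

\section{Setting and preliminary results}\label{S:setting}

All spaces are real. The Banach space $V$ is separable and reflexive, and it is
densely and compactly embedded in the Hilbert space $H$. The norms of $V$, $H$,
and $V^\ast$ are written $\norm{\cdot}$, $\abs{\cdot}$, and
$\norm{\cdot}_\ast$. The duality $\langle\cdot,\cdot\rangle$ between $V^\ast$
and $V$ agrees on $H\times V$ with the inner product $(\cdot,\cdot)$ of $H$.
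We fix $T>0$ and $p\ge2$, let $q$ be the conjugate exponent, and use the Banach
spaces
\[
W_{pq}(s,T):=\{x\in L^p(s,T;V):\ x'\in L^q(s,T;V^\ast)\},\qquad 0\le s<T.
\]
A \emph{modulus} is a nondecreasing function $m:[0,\infty)\to[0,\infty)$ with
$m(0+)=0$.

\subsection{Path space and related topologies}
The space $\cC$ carries the uniform norm $\abs{\cdot}_T$. On $[0,T]\times\cC$,
continuity and semicontinuity refer, as in \cite{BK}, to the pseudo-metric
\[
\dinf((t,x),(s,y)):=\abs{t-s}+\abs{x(\cdot\wedge t)-y(\cdot\wedge s)}_T .
\]
Convergence in the product topology implies convergence for $\dinf$.
A semicontinuous function is \emph{non-anticipating}: its value at $(t,x)$
depends only on $t$ and $x|_{[0,t]}$.

\subsection{The operator $A$ and the trajectory spaces}
The operator $A:[0,T]\times V\to V^\ast$ is subject to the assumptions
of \cite{BK}.

$\mathbf{H}(A)$: For all $x,v\in V$, the function
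$t\mapsto\langle A(t,x),v\rangle$ is measurable. There are $a_1\in L^q(0,T)$,
$c_1\ge0$, and $c_2>0$ such that, for a.e.\ $t$ and all $x,y,v\in V$, the
function $s\mapsto\langle A(t,x+sy),v\rangle$ is continuous on $[0,1]$ and
\begin{gather*}
\langle A(t,x)-A(t,y),x-y\rangle\ge0,\\
\norm{A(t,x)}_\ast\le a_1(t)+c_1\norm{x}^{p-1},\qquad
\langle A(t,x),x\rangle\ge c_2\norm{x}^p .
\end{gather*}

We quote the following facts from \cite[Proposition~23.23]{ZeidlerA},
\cite[Chapitre~1, Th\'eor\`eme~5.1]{Lions}, and \cite[Theorem~30.A]{ZeidlerB},
respectively.

\begin{proposition}\label{P:known}
Let $0\le s<T$.

{\rm(i)} $W_{pq}(s,T)\subseteq C([s,T],H)$. For $x,y\in W_{pq}(s,T)$, the
function $(x(\cdot),y(\cdot))$ is absolutely continuous, with derivative
$\langle x',y\rangle+\langle y',x\rangle$.

{\rm(ii)} The embedding of $W_{pq}(s,T)$ in $L^p(s,T;H)$ is compact.

{\rm(iii)} For every $f\in L^2(s,T;H)$ and every prescribed value $x(s)\in H$,
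there is a unique $x\in W_{pq}(s,T)$ with
\begin{equation}\label{E:evolution}
x'(t)+A(t,x(t))=f(t)\quad\text{a.e.\ on $(s,T)$.}
\end{equation}
\end{proposition}

Let $x$ and $y$ solve \eqref{E:evolution} with right-hand sides $f$ and $g$.
By part~(i), coercivity, and monotonicity, we have, a.e.\ on $(s,T)$,
\begin{equation}\label{E:energy}
\tfrac12\tfrac{d}{dt}\abs{x}^2+c_2\norm{x}^p\le(f,x),\qquad
\tfrac12\tfrac{d}{dt}\abs{x-y}^2\le(f-g,x-y).
\end{equation}
Differentiating $(\eps+\abs{\cdot}^2)^{1/2}$ and letting $\eps\downarrow0$, we
obtain, for $t\in[s,T]$,
\begin{equation}\label{E:contraction}
\abs{x(t)}\le\abs{x(s)}+\int_s^t\abs{f}\,dr,\qquad
\abs{x(t)-y(t)}\le\abs{x(s)-y(s)}+\int_s^t\abs{f-g}\,dr .
\end{equation}

For $(t_0,x_0)\in[0,T]\times\cC$ and $f\in L^2(t_0,T;H)$, let $S(t_0,x_0,f)$ be
the path in $\cC$ that equals $x_0$ on $[0,t_0]$ and solves \eqref{E:evolution}
on $(t_0,T)$. For $t_0=T$, this path is $x_0$. We fix $\kappa\in\{0,1\}$ and put
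\[
\rho(t,x):=1+\kappa\abs{x}_t .
\]
The body of \cite{BK} has $\kappa=1$ and its introduction has $\kappa=0$. The
value plays no role below.

\begin{definition}
For $L\ge0$, let $\cX^L(t_0,x_0)$ be the set of all paths $x=S(t_0,x_0,f)$ with
$\abs{f(t)}\le L\rho(t,x)$ a.e.\ on $(t_0,T)$. The function $f$ is determined by
$x$. We denote it by $f^x$ and extend it by zero to $(0,t_0)$. A set
$D\subseteq\cC$ is \emph{$L$-invariant} if $\cX^L(t,x)\subseteq D$ for all
$(t,x)\in[0,T]\times D$.
\end{definition}

The set $\cX^L(t_0,x_0)$ increases with $L$ and depends on $x_0$ only through
$x_0|_{[0,t_0]}$. Joining right-hand sides at time $t$ and using
\eqref{E:contraction}, we see that
\begin{equation}\label{E:concat}
\cX^L(t,x)\subseteq\cX^L(t_0,x_0)\quad
\text{if $x\in\cX^L(t_0,x_0)$ and $t\ge t_0$.}
\end{equation}
To \emph{continue $x$ from time $t$} will mean to replace $x$ by an element of
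$\cX^L(t,x)$. This changes neither the path nor its right-hand side before
time $t$.

The domains used in \cite{BK} are $\Omega^L:=\cX^L(0,x_\ast)$ and
$\Omega:=\bigcup_{L\ge0}\Omega^L$, where $x_\ast$ is a fixed constant path. By
\eqref{E:concat}, $\Omega^{L}$ is $L'$-invariant for $L'\le L$, and $\Omega$ is
$L'$-invariant for all $L'$.

\begin{lemma}\label{L:steer}
Let $L\ge0$, $(t_0,x_0)\in[0,T]\times\cC$, and $e\in H$ with $\abs{e}\le1$. Then
some $x\in\cX^L(t_0,x_0)$ satisfies $f^x(t)=L\rho(t,x)e$ a.e.\ on $(t_0,T)$. In
particular, $\cX^L(t_0,x_0)\ne\emptyset$.
\end{lemma}

\begin{proof}
Define $\Gamma:\cC\to\cC$ by $\Gamma x:=S(t_0,x_0,L\rho(\cdot,x)e)$. By
\eqref{E:contraction}, $\abs{\Gamma x-\Gamma y}_t\le L\int_0^t\abs{x-y}_s\,ds$.
Hence $\Gamma^k$ has Lipschitz constant $(LT)^k/k!$, and $\Gamma$ has a fixed
point.
\end{proof}

The next proposition is proved in Appendix~\ref{S:appendix}.

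\begin{proposition}\label{P:compact}
Let $L\ge0$, let $(t_n,\xi_n)\to(t_0,x_0)$ in $([0,T]\times\cC,\dinf)$, and let
$x_n\in\cX^L(t_n,\xi_n)$. Then there is an $x\in\cX^L(t_0,x_0)$ such that, along
a subsequence, $x_n\to x$ in $\cC$ and $f^{x_n}\rightharpoonup f^x$ in
$L^2(0,T;H)$. In particular, $\cX^L(t_0,x_0)$ is compact, and $x\mapsto f^x$ is
weakly continuous on it.
\end{proposition}

\section{Path-dependent Hamilton-Jacobi equations}\label{S:HJ}

From now on, $D$ is a non-empty subset of $\cC$, and the data satisfy the
following hypotheses.

$\mathbf{H}(h)$: $h:\cC\to\R$ is continuous.

$\mathbf{H}(F)$: (i) $F:[0,T]\times\cC\times H\to\R$ is continuous, and thus
non-anticipating.

(ii) There is an $L_0\ge0$ with
$\abs{F(t,x,z)-F(t,x,z')}\le L_0\rho(t,x)\abs{z-z'}$ for all $t,x,z,z'$.

(iii) To every $L\ge0$ and $(t_0,x_0)\in[0,T)\times D$ there corresponds a
modulus $m$ such that, whenever $\eps>0$, $t\in[t_0,T]$,
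$x,y\in\cX^L(t_0,x_0)\cap D$, and $w=x-y$,
\begin{equation}\label{E:HF}
F(t,x,w(t)/\eps)-F(t,y,w(t)/\eps)\le m\bigl(\abs{w}_t^2/\eps+\abs{w}_t\bigr).
\end{equation}

\begin{remark}\label{R:hyp}
In place of $\abs{w}_t^2$, the hypothesis of \cite{BK} has $\abs{w(t)}^2$ and
that of \cite{BGK} has $\abs{w(t)}\abs{w}_t$. Each of them implies \eqref{E:HF}.
So does the condition $\abs{F(t,x,z)-F(t,y,z)}\le m((1+\abs{z})\abs{x-y}_t)$.
\end{remark}

\subsection{Minimax solutions}
For $x\in\cX^L(t_0,x_0)$, $t_0\le s\le t\le T$, and $z\in H$, put
\[
I(s,t,x,z):=\int_s^t\bigl[F(r,x,z)-(f^x(r),z)\bigr]\,dr .
\]
By Proposition~\ref{P:compact}, $I(t_0,\cdot,\cdot,z)$ is continuous on
$[t_0,T]\times\cX^L(t_0,x_0)$.

\begin{definition}\label{D:minimax}
Let $L\ge0$. A lower semicontinuous function
$u:[0,T]\times D\to(-\infty,\infty]$ is a \emph{minimax $L$-supersolution} of
\eqref{E:TVP} if $u(T,\cdot)\ge h$ on $D$ and if each
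$(t_0,x_0,z)\in[0,T)\times D\times H$ admits an $x\in\cX^L(t_0,x_0)\cap D$ with
\begin{equation}\label{E:super}
u(t,x)+I(t_0,t,x,z)\le u(t_0,x_0)\quad\text{for all $t\in[t_0,T]$.}
\end{equation}
A \emph{minimax $L$-subsolution} is upper semicontinuous, has values in
$[-\infty,\infty)$, and satisfies the reverse inequalities. A \emph{minimax
$L$-solution} is continuous and real-valued, and satisfies both relations with
equality. We omit $L$ when the property holds for some $L$.
\end{definition}

This is \cite[Definition~3.2]{BK}, except that we allow semisolutions to take
one infinite value. Comparison will be proved for the following larger class,
cf.\ \cite[Section~5]{BK}.

\begin{definition}
A function $u:[0,T]\times D\to[-\infty,\infty]$ is an \emph{improper
$L$-supersolution} if $u(T,\cdot)\ge h$ on $D$ and
\[
\inf_{x\in\cX^L(t_0,x_0)\cap D}\bigl[u(t,x)+I(t_0,t,x,z)\bigr]\le u(t_0,x_0)
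\]
whenever $0\le t_0<t\le T$, $x_0\in D$, and $z\in H$. For an \emph{improper
$L$-subsolution}, the infimum becomes a supremum and the inequalities are
reversed.
\end{definition}

The next statement corresponds to \cite[Proposition~3.7]{BK}. We prove it by
switching between two trajectories, which avoids the question of connectedness.

\begin{proposition}\label{P:switch}
Let $D$ be $L$-invariant. If $u$ is both a minimax $L$-subsolution and a minimax
$L$-supersolution, then it is a minimax $L$-solution.
\end{proposition}

\begin{proof}
The function $u$ is real-valued and continuous, and $u(T,\cdot)=h$. Fix
$(t_0,x_0,z)$ and put $K:=\cX^L(t_0,x_0)$. The function
\[
G(t,x):=u(t,x)+I(t_0,t,x,z)-u(t_0,x_0)
\]
is continuous on the compact set $[t_0,T]\times K$ and vanishes at $t=t_0$.
Given $\eps>0$, take a partition $t_0<\dots<t_N=T$ such that
$\abs{G(t,x)-G(t_i,x)}\le\eps$ for $t\in[t_i,t_{i+1}]$ and $x\in K$.

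Start with $x=x_0$ and continue it successively from $t_0,\dots,t_{N-1}$. If
$G(t_i,x)\ge0$, use the supersolution property, which gives
$G(t,x)\le G(t_i,x)$ for $t\ge t_i$. Otherwise use the subsolution property,
which gives $G(t,x)\ge G(t_i,x)$. In both cases, $\abs{G(t_i,x)}\le\eps$ implies
$\abs{G(\cdot,x)}\le\eps$ on $[t_i,t_{i+1}]$. Hence the continuous function
$x\mapsto\max_t\abs{G(t,x)}$ has infimum $0$ on $K$. A minimizer is the required
trajectory.
\end{proof}

\section{Comparison}\label{S:comparison}

For $\eta,\delta>0$, define the continuous, non-anticipating map
\[
Z(t,w):=\frac{\eta\,w(t)}{\delta+\abs{w}_t^2},\qquad(t,w)\in[0,T]\times\cC .
\]

\begin{lemma}\label{L:log}
If $x,y\in\cX^L(t_0,x_0)$ and $w=x-y$, then
\[
\int_{t_0}^T\bigl(f^x(t)-f^y(t),Z(t,w)\bigr)\,dt
\ge\frac{\eta}{2}\log\Bigl(1+\frac{\abs{w}_T^2}{\delta}\Bigr)-\frac{\eta}{2}.
\]
\end{lemma}

\begin{proof}
On $[t_0,T]$, put $a(t):=\delta+\abs{w(t)}^2$ and $b(t):=\delta+\abs{w}_t^2$.
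Since $w=0$ on $[0,t_0]$, $b$ is the running maximum of $a$, and
$a(t_0)=b(t_0)=\delta$. The function $a$ is absolutely continuous, and
$a'\le2(f^x-f^y,w)$ by \eqref{E:energy}. Thus $a'$ is bounded above, so $b$ is
Lipschitz. Also, $b$ is locally constant on the open set $\{a<b\}$, so
$(b-a)b'=0$ a.e. Therefore, a.e.,
\[
\Bigl(\log b+\frac ab\Bigr)'=\frac{a'}{b}+\frac{(b-a)b'}{b^2}=\frac{a'}{b}
\le\frac{2}{\eta}\bigl(f^x-f^y,Z(\cdot,w)\bigr).
\]
Integrate over $[t_0,T]$ and discard the term $a(T)/b(T)\ge0$.
\end{proof}

\begin{theorem}[Comparison]\label{T:comparison}
Let $D\subseteq\cC$ be arbitrary. If $u$ is an improper $L_1$-subsolution and
$v$ is an improper $L_2$-supersolution, then $u\le v$ on $[0,T]\times D$. In
particular, this holds for minimax sub- and supersolutions.
\end{theorem}

\begin{proof}
We may replace $L_1$ and $L_2$ by $L:=\max\{L_0,L_1,L_2\}$. At time $T$, we have
$u\le h\le v$. Fix $(t_0,x_0)\in[0,T)\times D$. It suffices to show that
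$\alpha\le\beta$ for all real numbers $\alpha<u(t_0,x_0)$ and
$\beta>v(t_0,x_0)$.

Let $K:=\cX^L(t_0,x_0)$, let $m$ be the modulus in \eqref{E:HF}, and let
$\omega$ be a modulus of continuity of $h$ on the compact set $K$. For $x\in K$
and a.e.\ $t$, the integrand $F(t,x,z)-(f^x(t),z)$ is Lipschitz in $z$ with
constant $R:=2L(1+\max_{y\in K}\abs{y}_T)$.

Fix $\eta,\delta>0$. By compactness, there is a partition $t_0<\dots<t_N=T$ with
\begin{equation}\label{E:mesh}
\abs{Z(t,x-y)-Z(t_i,x-y)}\le\eta\quad
\text{for $t\in[t_i,t_{i+1}]$ and $x,y\in K$.}
\end{equation}
We construct $x,y\in D$ such that, with $z_i:=Z(t_i,x-y)$,
\[
\alpha<u(t_k,x)+\sum_{i<k}I(t_i,t_{i+1},x,z_i),\qquad
\beta>v(t_k,y)+\sum_{i<k}I(t_i,t_{i+1},y,z_i).
\]
For $k=0$, take $x=y=x_0$. To pass from $k$ to $k+1$, continue $x$ and $y$ from
$t_k$ by means of the sub- and the supersolution property, both with $z=z_k$.
This leaves $z_0,\dots,z_k$ and the earlier integrals unchanged, and it can be
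done so that the inequalities remain strict. For $k=N$, we obtain
$x,y\in K\cap D$ with
\[
\alpha-\beta<h(x)-h(y)
+\sum_{i<N}\bigl[I(t_i,t_{i+1},x,z_i)-I(t_i,t_{i+1},y,z_i)\bigr].
\]

Put $w:=x-y$ and $r:=\abs{w}_T$. By \eqref{E:mesh}, replacing $z_i$ by $Z(t,w)$
in the integrals changes the sum by at most $2RT\eta$. Moreover,
$Z(t,w)=w(t)/\eps$ with $\eps=(\delta+\abs{w}_t^2)/\eta$, so \eqref{E:HF} gives
\[
F(t,x,Z(t,w))-F(t,y,Z(t,w))\le m(\eta+r).
\]
Together with Lemma~\ref{L:log}, this yields
\begin{equation}\label{E:key}
\alpha-\beta+\frac{\eta}{2}\log\Bigl(1+\frac{r^2}{\delta}\Bigr)
<\omega(r)+Tm(\eta+r)+\Bigl(2RT+\frac12\Bigr)\eta .
\end{equation}
Since $r\le\operatorname{diam}K$, the right-hand side is bounded independently
of $\delta$. For small $\delta$, \eqref{E:key} therefore forces $r\le\eta$, and
then
\[
\alpha-\beta<\omega(\eta)+Tm(2\eta)+\Bigl(2RT+\frac12\Bigr)\eta .
\]
Letting $\eta\downarrow0$ completes the proof.
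\end{proof}

\section{Existence and uniqueness}\label{S:existence}

We first prove a limit lemma. It allows the data to vary, so that it can be used
again in Section~\ref{S:stability}. Let $F_n$ and $h_n$ be continuous, and
suppose that, for each compact $K\subseteq D$ and each $z\in H$,
\begin{equation}\label{E:data}
\max_{K}\abs{h_n-h}
+\max_{[0,T]\times K}\abs{F_n(\cdot,\cdot,z)-F(\cdot,\cdot,z)}\to0 .
\end{equation}
Let $I_n$ be defined like $I$, with $F_n$ in place of $F$, and put
$\pi_n:=\{iT/n:0\le i\le n\}$.

We call $u_n:[0,T]\times D\to[-\infty,\infty]$ a \emph{discrete
$L$-supersolution} if $u_n(T,\cdot)\ge h_n$ and if, for each
$(t_0,x_0,z)\in[0,T]\times D\times H$ and each real $\gamma>u_n(t_0,x_0)$, there
is an $x\in\cX^L(t_0,x_0)\cap D$ with
\begin{equation}\label{E:discrete}
u_n(t,x)+I_n(t_0,t,x,z)<\gamma\quad\text{for all $t\in\pi_n\cap[t_0,T]$.}
\end{equation}
Reversing the three inequalities gives the notion of a \emph{discrete
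$L$-subsolution}. The half-relaxed limits of $(u_n)$ are
\[
u^-(t_0,x_0):=\sup_{k\in\N}\
\inf\bigl\{u_n(t,x):\ n\ge k,\ x\in D,\ \dinf((t,x),(t_0,x_0))<1/k\bigr\}
\]
and the function $u^+$ obtained by interchanging $\sup$ and $\inf$. Thus
$u^-(t_0,x_0)$ is the least, and $u^+(t_0,x_0)$ the greatest, limit of
$u_{n_k}(t_k,x_k)$ along $n_k\to\infty$ and $(t_k,x_k)\to(t_0,x_0)$ in
$[0,T]\times D$. The function $u^-$ is lower semicontinuous, $u^+$ is upper
semicontinuous, and $u^-\le u^+$.

\begin{lemma}\label{L:limit}
Let $D$ be $L$-invariant and assume \eqref{E:data}.

{\rm(i)} If the $u_n$ are discrete $L$-supersolutions, then $u^-$ is a minimax
$L$-supersolution.

{\rm(ii)} If the $u_n$ are discrete $L$-subsolutions, then $u^+$ is a minimax
$L$-subsolution.

{\rm(iii)} If the $u_n$ are both, then they converge to a minimax $L$-solution,
uniformly on compact subsets of $[0,T]\times D$.
\end{lemma}

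\begin{proof}
(i) Fix $(t_0,x_0,z)\in[0,T]\times D\times H$. If $u^-(t_0,x_0)=\infty$, any
trajectory satisfies \eqref{E:super}. Otherwise, along a subsequence, choose
$(t_n,\xi_n)\to(t_0,x_0)$ in $[0,T]\times D$ and real numbers
$\gamma_n>u_n(t_n,\xi_n)$ with $\gamma_n\to u^-(t_0,x_0)$. Let
$x_n\in\cX^L(t_n,\xi_n)$ be the corresponding trajectories in
\eqref{E:discrete}. By Proposition~\ref{P:compact}, we may assume that
$x_n\to x\in\cX^L(t_0,x_0)\subseteq D$ and $f^{x_n}\rightharpoonup f^x$.

Given $t\in[t_0,T]$, let $s_n$ be the first point of $\pi_n$ with
$s_n\ge\max\{t,t_n\}$. Then $s_n\to t$. By \eqref{E:data} on the compact set
$\{x\}\cup\{x_n\}_n$ and by the weak convergence,
$I_n(t_n,s_n,x_n,z)\to I(t_0,t,x,z)$. Hence \eqref{E:discrete} gives
\[
\liminf_n u_n(s_n,x_n)+I(t_0,t,x,z)\le u^-(t_0,x_0).
\]
The lower limit is at least $u^-(t,x)$, which proves \eqref{E:super}. For $t=T$,
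it is also at least $\lim_n h_n(x_n)=h(x)$. This shows that
$u^-(t_0,x_0)>-\infty$ and, in the case $t_0=T$, that $u^-(T,x_0)\ge h(x_0)$.

(ii) Part~(i) used only the continuity and the convergence of the data. Apply it
to $-u_n$, with the data $-h_n$ and $-F_n(t,x,-z)$.

(iii) By Theorem~\ref{T:comparison}, $u^+\le u^-$. So $u:=u^+=u^-$ is a minimax
$L$-solution by Proposition~\ref{P:switch}. The equality $u^+=u^-$ means that
$u_{n_k}(t_k,x_k)\to u(t,x)$ whenever $n_k\to\infty$ and $(t_k,x_k)\to(t,x)$.
As $u$ is continuous, the convergence is uniform on compact sets.
\end{proof}

Now let $D$ be $L_0$-invariant. For fixed $n$ and $t<T$, write $t^+$ for the
first point of $\pi_n$ strictly after $t$. Define
$u_n:[0,T]\times D\to[-\infty,\infty]$ backward in time by $u_n(T,\cdot):=h$ and
\begin{equation}\label{E:scheme}
u_n(t,\xi):=\sup_{z\in H}\ \inf_{x\in\cX^{L_0}(t,\xi)}
\bigl[u_n(t^+,x)+I(t,t^+,x,z)\bigr].
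\end{equation}
This function is non-anticipating, because $\cX^{L_0}(t,\xi)$ depends on $\xi$
only through $\xi|_{[0,t]}$.

\begin{theorem}[Existence and uniqueness]\label{T:existence}
Let $D$ be $L_0$-invariant. The functions \eqref{E:scheme} converge, uniformly
on compact sets, to a minimax $L_0$-solution $u$ of \eqref{E:TVP} on
$[0,T]\times D$. This is the only minimax solution, and it is the least improper
$L_0$-supersolution. Its restriction to an $L_0$-invariant set $D'\subseteq D$
is the minimax solution on $[0,T]\times D'$.
\end{theorem}

\begin{proof}
We claim that, for every $(t,\xi,z)\in[0,T)\times D\times H$,
\begin{equation}\label{E:sandwich}
\inf_x\bigl[u_n(t^+,x)+I(t,t^+,x,z)\bigr]\le u_n(t,\xi)
\le\sup_x\bigl[u_n(t^+,x)+I(t,t^+,x,z)\bigr],
\end{equation}
where $x$ ranges over $\cX^{L_0}(t,\xi)$. The first inequality holds by
definition. For the second, let $z'\in H$ and choose $e\in H$ with
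$\abs{e}\le1$ and $(e,z'-z)=\abs{z'-z}$. By $\mathbf{H}(F)$(ii), the trajectory
$x\in\cX^{L_0}(t,\xi)$ of Lemma~\ref{L:steer} satisfies
\[
F(s,x,z')-F(s,x,z)\le L_0\rho(s,x)\abs{z'-z}=(f^x(s),z'-z)
\quad\text{a.e.\ on $(t,T)$.}
\]
Hence $I(t,t^+,x,z')\le I(t,t^+,x,z)$. So the infimum in \eqref{E:scheme} for
$z'$ is at most the supremum in \eqref{E:sandwich}. Since $z'$ is arbitrary, the
claim follows.

Let $t_0<T$ and $\gamma>u_n(t_0,x_0)$. The first inequality in
\eqref{E:sandwich} provides an $x$ with
$u_n(t_0^+,x)<\gamma-I(t_0,t_0^+,x,z)$. Continue $x$ from $t_0^+$ in the same
way, with this right-hand side in place of $\gamma$, and repeat until time $T$.
Since $u_n$ is non-anticipating, the resulting trajectory satisfies
\eqref{E:discrete}. For $t_0=T$, \eqref{E:discrete} is trivial. Thus $u_n$ is a
discrete $L_0$-supersolution for the data $F_n=F$, $h_n=h$. In the same way, the
second inequality in \eqref{E:sandwich} shows that it is a discrete
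$L_0$-subsolution. Lemma~\ref{L:limit}(iii) now gives convergence to a minimax
$L_0$-solution $u$.

Uniqueness and minimality follow from Theorem~\ref{T:comparison}. The
restriction to $D'$ satisfies Definition~\ref{D:minimax} by invariance, so the
last assertion follows from uniqueness on $D'$.
\end{proof}

\begin{remark}\label{R:existence}
Let $\kappa=1$. For $D=\Omega^L$ with $L\ge L_0$, Theorem~\ref{T:existence} is
\cite[Theorem~5.7]{BK}, including the identification of the solution with the
infimum of the improper supersolutions. For $D=\Omega$, it is
\cite[Theorem~5.8]{BK}. For $D=\cC$, it contains \cite[Theorem~3.1]{BGK}: a
solution in the sense of \cite{BGK} is an improper sub- and supersolution, so it
equals $u$ and is continuous on all of $[0,T]\times\cC$. Finally,
\cite[Theorem~1.2]{BK} is the case $\kappa=0$, $L_0=L$, $D=\Omega^L$, in which
\eqref{E:HF} holds with $m(r)=Lr$ by Remark~\ref{R:hyp}.
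\end{remark}

\section{Stability}\label{S:stability}

Let (TVP$_n$) denote the problem \eqref{E:TVP} with continuous data $F_n$ and
$h_n$ in place of $F$ and $h$. The half-relaxed limits $u^\pm$ are defined as in
Section~\ref{S:existence}.

\begin{theorem}[Stability]\label{T:stability}
Let $L\ge0$, let $D$ be $L$-invariant, and assume \eqref{E:data}.

{\rm(i)} If each $u_n$ is a minimax $L$-supersolution of {\rm(TVP$_n$)}, then
$u^-$ is a minimax $L$-supersolution of \eqref{E:TVP}.

{\rm(ii)} If each $u_n$ is a minimax $L$-subsolution of {\rm(TVP$_n$)}, then
$u^+$ is a minimax $L$-subsolution of \eqref{E:TVP}.

{\rm(iii)} If each $u_n$ is a minimax $L$-solution of {\rm(TVP$_n$)}, then
$u_n\to u^+=u^-$ uniformly on compact sets, and the limit is the unique minimax
solution of \eqref{E:TVP}.
\end{theorem}

\begin{proof}
A minimax $L$-supersolution of (TVP$_n$) is a discrete $L$-supersolution,
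because \eqref{E:super} implies \eqref{E:discrete}. The same holds for
subsolutions. Apply Lemma~\ref{L:limit}, and Theorem~\ref{T:comparison} for
uniqueness.
\end{proof}

\begin{remark}\label{R:stability}
On $D=\Omega^L$, every minimax semisolution is an $L$-semisolution, since
$\cX^{L'}(t_0,x_0)\cap\Omega^L\subseteq\cX^L(t_0,x_0)$ for all $L'$. This case of
Theorem~\ref{T:stability} is therefore \cite[Theorem~6.1]{BK}. The statement
there leaves the convergence of the data implicit; we have written it out as
\eqref{E:data}. For equicontinuous data, \eqref{E:data} follows from pointwise
convergence.
\end{remark}

\appendix

\section{Compactness of sets of trajectories}\label{S:appendix}

For fixed initial data, Proposition~\ref{P:compact} is known; see
\cite[Proposition~2.10]{BK} and the references there. As in that proof, Step~3
below combines the energy inequality with the compact embedding. We define the
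limit path as the solution for the limiting right-hand side, so that no weak
limit of $A(\cdot,x_n)$ has to be identified.

\begin{proof}[Proof of Proposition~\ref{P:compact}]
Write $f_n:=f^{x_n}$ and $\tau_n:=\max\{t_n,t_0\}$. The constants $C$ below do
not depend on $n$.

\textit{Step 1: Bounds.} By \eqref{E:contraction},
\[
\abs{x_n}_t\le\abs{\xi_n}_{t_n}+L\int_{t_n}^t(1+\abs{x_n}_s)\,ds,
\qquad t\in[t_n,T].
\]
Gronwall's inequality gives $\abs{x_n}_T\le C$, and hence $\abs{f_n}\le C$ a.e.
The first inequality in \eqref{E:energy} then bounds $x_n$ in $L^p(t_n,T;V)$.
Since $(p-1)q=p$, the equation and the growth condition on $A$ bound $x_n'$ in
$L^q(t_n,T;V^\ast)$. Pass to a subsequence with $f_n\rightharpoonup f$ in
$L^2(0,T;H)$. Then $f=0$ a.e.\ on $(0,t_0)$. Put $x:=S(t_0,x_0,f)$.

\textit{Step 2: Convergence up to time $\tau_n$.} For $v\in V$ and
$t\in[t_n,\tau_n]$, Proposition~\ref{P:known}(i), \eqref{E:energy}, and
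H\"older's inequality give
\begin{align*}
\tfrac12\abs{x_n(t)-v}^2-\tfrac12\abs{x_n(t_n)-v}^2
&\le\int_{t_n}^t\bigl[(f_n,x_n)-\langle x_n',v\rangle\bigr]\,ds\\
&\le C(\tau_n-t_n)+C\norm{v}(\tau_n-t_n)^{1/p}.
\end{align*}
As $x_n(t_n)=\xi_n(t_n)\to x_0(t_0)$, it follows that
\[
\limsup_n\max_{t\in[t_n,\tau_n]}\abs{x_n(t)-x_n(t_n)}\le2\abs{x_0(t_0)-v}.
\]
The left-hand side is zero, because $V$ is dense in $H$. So
$x_n(\cdot\wedge\tau_n)$ has the same uniform limit as $\xi_n(\cdot\wedge t_n)$,
namely $x_0(\cdot\wedge t_0)$. By continuity of $x$, this is also the limit of
$x(\cdot\wedge\tau_n)$. Thus $\abs{x_n-x}_{\tau_n}\to0$.

\textit{Step 3: Convergence after time $\tau_n$.} We may assume that $t_0<T$. By
Step~1 and Proposition~\ref{P:known}(ii), $(x_n)$ is relatively compact in
$L^2(s,T;H)$ for every $s\in(t_0,T)$. Being uniformly bounded, it is relatively
compact in $L^2(t_0,T;H)$, and we may assume that it converges there. By
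\eqref{E:energy}, for all $t\in[0,T]$,
\[
\abs{x_n(t)-x(t)}^2\le\abs{x_n-x}_{\tau_n}^2+2g_n(t),\qquad
g_n(t):=\int_{\tau_n}^{\max\{t,\tau_n\}}(f_n-f,x_n-x)\,ds .
\]
For each $t$, $g_n(t)$ pairs a weakly null sequence with a strongly convergent
one, so $g_n(t)\to0$. The integrands are bounded in $L^2$, so the $g_n$ are
equicontinuous and converge uniformly. Hence $x_n\to x$ in $\cC$.

\textit{Step 4: The constraint.} For $\eps>0$, the set of all $g\in L^2(0,T;H)$
with $\abs{g}\le L\rho(\cdot,x)+\eps$ a.e.\ is convex and closed, hence weakly
closed. It contains $f_n$ for large $n$, and thus it contains $f$. Letting
$\eps\downarrow0$, we conclude that $x\in\cX^L(t_0,x_0)$ and $f^x=f$.

The last two assertions of the proposition follow by taking
$(t_n,\xi_n)=(t_0,x_0)$ for all $n$.
\end{proof}

\end{document}
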